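\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Bern}{\mathsf{Bern}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pe}{\mathsf{P_e}}
\newcommand{\Pstar}{\mathsf{P^*_e}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\K}{\mathcal{K}}

\begin{document}
\title{The Error Exponent of Deterministic Finite-Memory\\ Binary Hypothesis Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how well a deterministic time-invariant machine with $S$ states can distinguish $\Bern(p)$ from $\Bern(q)$, given an unlimited number of samples. The smallest error probability decays exponentially in $S$, but the known bounds on the exponent meet only in limiting regimes. We prove that the exponent exists, and we determine it for all $0<q<p<1$ by a variational formula that can be evaluated to any accuracy. It is achieved by chains of counters, which advance one step on one symbol and fall back on the other. For $p,q\in[1/3,2/3]$ we solve the variational problem in closed form; for instance, the exponent for $(p,q)=(2/3,1/3)$ is $\frac12\log(1+\sqrt3)$. For every $p\neq q$ the exponent lies strictly between the bounds of Berg, Ordentlich and Shayevitz, and strictly below the exponent of randomized machines.
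\end{abstract}

\section{Introduction}
Let $X_1,X_2,\ldots$ be independent bits whose common law is $\Bern(p)$ under $\mathcal H_0$ and $\Bern(q)$ under $\mathcal H_1$. The two hypotheses are equally likely, and $0<q<p<1$. A deterministic $S$-state machine consists of an initial state $s\in[S]$, a transition function $f:[S]\times\{0,1\}\to[S]$, and a decision attached to each state. Its state evolves as
\begin{align}
M_0=s,\qquad M_n=f(M_{n-1},X_n).
\end{align}
Its error probability is the long-run average
\begin{align}
\Pe=\lim_{n\to\infty}\frac1n\sum_{i=1}^n\Pr(\text{the decision at }M_i\text{ is wrong}).
\end{align}
Let $\Pstar(S)$ be the minimum of $\Pe$ over all such machines. We are interested in
\begin{align}
\overline{\E}(p,q)=\limsup_{S\to\infty}-\frac1S\log\Pstar(S),\qquad
\underline{\E}(p,q)=\liminf_{S\to\infty}-\frac1S\log\Pstar(S).
\end{align}

Logarithms are natural. We write $P_\theta(1)=\theta$, $P_\theta(0)=1-\theta$, $\eta_\theta=\min\{\theta,1-\theta\}$ and $\eta=\min\{\eta_p,\eta_q\}$. We also set
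\begin{align}
\gamma=\frac{p(1-q)}{q(1-p)},\qquad D=\log(1-p)\log q-\log p\log(1-q)>0 .
\end{align}

\subsection{Related work}
Cover~\cite{cover} showed that a time-varying machine with a bounded number of states can drive the error to zero. For time-invariant machines with randomized transitions, Hellman and Cover~\cite{hc} found the optimal error $(1+\gamma^{(S-1)/2})^{-1}$, whose exponent is $\frac12\log\gamma$. They showed in~\cite{hc2} that randomization can save an arbitrary amount of memory. Hellman~\cite{hellman} proved that nevertheless $\underline{\E}(p,q)>0$.

The closest work to ours is that of Berg, Ordentlich and Shayevitz~\cite{bos}, whose main theorem is the upper bound in
\begin{align}
r(p,q)\triangleq\frac{D}{-\log(p(1-p)q(1-q))}\le\underline{\E}(p,q)\le\overline{\E}(p,q)\le d(p,q)\triangleq-\frac{\log\eta_p\log\eta_q}{\log\eta_p+\log\eta_q}.\label{eq:bos}
\end{align}
The two sides meet as $p\to1$ with $q<1/2$ fixed, and in the mirror-image limit. For $p=1-q$, an earlier machine of Shubert and Anderson~\cite{sa} does better than $r(p,q)$. These results are surveyed in~\cite{survey}. Managoli and Prabhakaran~\cite{mp} recently extended both achievable exponents to an adversarial model. To our knowledge, $\min\{d(p,q),\frac12\log\gamma\}$ has remained the best converse, and the exponent has not been determined for any pair $0<q<p<1$.

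We borrow several ideas. Arranging the states in order and comparing neighbors goes back to~\cite{hc,bos}, and the reduction of a general machine to the ergodic and absorbing cases is from~\cite{bos}. The recursion~\eqref{eq:Z} is the classical one for skip-free chains (see, e.g.,~\cite{lll}). The maximum principle is applied to coin-driven automata in~\cite{mpe}. Lemma~\ref{lem:mono} compares a partition function with its logarithmic derivative, in the spirit of the occupancy method~\cite{djpr}.

\section{Main Results}
A \emph{counter} of length $n$ is a sequence $\cc=((b_1,k_1),\ldots,(b_n,k_n))$ of symbols $b_v\in\{0,1\}$ and integer \emph{windows} $1\le k_v\le v$. It describes a machine that moves from state $v$ to $v+1$ on the symbol $b_v$, and to $v-k_v$ on the other symbol. Put $\rho_b(\theta)=P_\theta(1-b)/P_\theta(b)$ and define
\begin{align}
Z_0(\theta)=1,\qquad Z_v(\theta)=\rho_{b_v}(\theta)\sum_{i=1}^{k_v}Z_{v-i}(\theta).\label{eq:Z}
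\end{align}
We call $Z_\cc=Z_n$ the \emph{gain} of $\cc$, and write $L_\cc(\theta)=\frac1n\log Z_\cc(\theta)$. For distinct $p,q\in(0,1)$, in either order, define
\begin{align}
N_{p,q}(t)=\sup_{\cc}\,|L_\cc(p)-tL_\cc(q)|,\qquad A(p,q)=\min_{t\ge0}N_{p,q}(t).\label{eq:A}
\end{align}
We will see that the minimum is attained and is positive.

\begin{theorem}\label{thm:main}
For all $0<q<p<1$,
\begin{align}
\underline{\E}(p,q)=\overline{\E}(p,q)=\E(p,q)\triangleq\frac{A(p,q)\,A(q,p)}{A(p,q)+A(q,p)}.
\end{align}
Moreover, there is a constant $C=C(p,q)$ such that $\Pstar(S)\ge(S+1)^{-C}e^{-S\,\E(p,q)}$ for every $S$.
\end{theorem}

Taking $t=0$ in~\eqref{eq:A} recovers the converse in~\eqref{eq:bos}, and taking $t=1$ recovers the Hellman--Cover bound on the exponent. Although~\eqref{eq:A} involves counters of all lengths, it is approximated at a known rate by linear programs in two variables.

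\begin{proposition}\label{prop:comp}
Let $B_n(t)$ be the maximum of $|\log Z_\cc(p)-t\log Z_\cc(q)|$ over counters of length at most $n$. Then
\begin{align}
\frac{B_n(t)}n\le N_{p,q}(t)\le\frac{B_n(t)+\max\{1,t\}\log(n+1)}{n}.\label{eq:comp}
\end{align}
Consequently, $A(p,q)=\frac1n\min_{t\ge0}B_n(t)+O(\frac{\log n}{n})$.
\end{proposition}

When neither coin is very biased, windows $1$ and $2$ suffice and the formula becomes explicit. Let
\begin{align}
\Lambda(z)=\log\frac{1+\sqrt{1+4z}}2 .
\end{align}

\begin{theorem}\label{thm:closed}
Let $p,q\in[1/3,2/3]$ be distinct, in either order. Choose a symbol $b$ with $P_q(b)\le1/2$, and set $z_p=\rho_b(p)$, $z_q=\rho_b(q)$. Then
\begin{align}
A(p,q)=\left|\log z_p-\frac{\Lambda(z_p)}{\Lambda(z_q)}\log z_q\right|.\label{eq:closed}
\end{align}
In this range $\log\Pstar(S)=-S\,\E(p,q)+O(\log S)$. In particular, for $1/2<p=1-q\le2/3$,
\begin{align}
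\E(p,q)=\frac12\left(1+\frac{\Lambda(q/p)}{\Lambda(p/q)}\right)\log\frac pq .
\end{align}
\end{theorem}

For example, $\E(2/3,1/3)=\frac12\log(1+\sqrt3)\approx0.503$, whereas $r\approx0.347$, $d\approx0.549$ and $\frac12\log\gamma\approx0.693$. In fact, none of these three bounds is ever attained.

\begin{corollary}\label{cor:strict}
For all $0<q<p<1$,
\begin{align}
r(p,q)<\frac{D}{-\log(\eta_p\eta_q)}\le\E(p,q)<\min\left\{d(p,q),\tfrac12\log\gamma\right\}.
\end{align}
\end{corollary}

We do not have a closed form outside the square $[1/3,2/3]^2$. An example in Section~\ref{sec:closed} shows that the most natural extension of Theorem~\ref{thm:closed} is false.

\section{Achievability}\label{sec:ach}
\subsection{Chains of counters}
Call $n=v_0>v_1>\cdots>v_l=0$ a \emph{path} of a counter if $v_i-v_{i+1}\le k_{v_i}$ for all $i<l$. Unfolding~\eqref{eq:Z} gives
\begin{align}
Z_\cc(\theta)=\sum_{\text{paths}}\ \prod_{i<l}\rho_{b_{v_i}}(\theta).\label{eq:paths}
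\end{align}
Since $\eta_\theta\le\rho_b(\theta)$ and $1+\rho_b(\theta)\le1/\eta_\theta$, we have $|L_\cc(\theta)|\le\log(1/\eta_\theta)$. The concatenation of two counters is a counter, and its gain is the product of their gains.

A \emph{chain} is obtained by placing counters side by side on the states $1,\ldots,n$, each one either as it is or reflected left to right. Make the states $0$ and $n+1$ absorbing. Let $h_\theta(v)$ be the probability of absorption at $n+1$ from $v$ under $\Bern(\theta)$, and let $\delta_v(\theta)=h_\theta(v+1)-h_\theta(v)$. At a state of an unreflected counter, the first-step equation for $h_\theta$ reads
\[
\delta_v=\rho_{b_v}\,(\delta_{v-1}+\cdots+\delta_{v-k_v}),
\]
which is~\eqref{eq:Z}. Hence the increment $\delta$ is multiplied by $Z_\cc$ across a counter $\cc$, and by $1/Z_\cc$ across its reflection. We call the product of these factors the gain of the chain.

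Let $\K\subset\mathbb R^2$ be the closed convex hull of the points $\pm(L_\cc(p),L_\cc(q))$. It is compact, and $N_{p,q}(t)=\max_{(X,Y)\in\K}(X-tY)$.

\subsection{Runs and simple walks}
The counter with $b_v=b$ and $k_v=v$ waits for a run of the symbol $b$. Its gain is $P_\theta(1-b)P_\theta(b)^{-n}$, so $\K$ contains the points $\pm V_b$, where $V_b=(-\log P_p(b),-\log P_q(b))$. In particular, $\K$ has a point with $Y<0$. Lagrange duality now shows that the minimum in~\eqref{eq:A} is attained, and that
\begin{align}
A(p,q)=\max\{X:(X,Y)\in\K,\ Y\le0\}.\label{eq:dual}
\end{align}

Counters with window $1$ are simple random walks, and they give $\pm(V_0-V_1)\in\K$. Thus $\K$ contains $V_0-\vartheta V_1$ and $\vartheta V_0-V_1$ for all $\vartheta\in[0,1]$. One of these points is $(D/\log(1/\eta_q),0)$. The same argument applies with the coordinates exchanged, so
\begin{align}
A(p,q)\ge\frac{D}{\log(1/\eta_q)}>0,\qquad A(q,p)\ge\frac D{\log(1/\eta_p)}>0.\label{eq:hex}
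\end{align}

\subsection{Proof of the achievability part of Theorem~\ref{thm:main}}
Our machine has two halves. The half that leads to the decision $\mathcal H_1$ is easy to cross under $q$ and as hard as possible to cross under $p$. In the other half the roles are reversed. For $(p,q)=(2/3,1/3)$, the right half will move one step right on a $0$ and two steps left on a $1$, which has no drift under $q$.

Write $A=A(p,q)$ and $A'=A(q,p)$, and fix $\varepsilon>0$. By~\eqref{eq:dual}, and since $\K$ has a point with $Y<0$, some rational convex combination of finitely many points $\pm(L_\cc(p),L_\cc(q))$ has $X>A-\varepsilon$ and $Y<0$. It is realized by a chain $\mathcal B$ whose gain is at least $e^{(A-\varepsilon)|\mathcal B|}$ under $p$ and at most $1$ under $q$. Define $\mathcal B'$ likewise, with $p$ and $q$ exchanged.

Fill the states $1,\ldots,s$ with reflected copies of $\mathcal B'$, and the states $s+1,\ldots,n$ with copies of $\mathcal B$. Start at $s$, and decide $\mathcal H_0$ at $0$ and $\mathcal H_1$ at $n+1$. With a constant $C$ depending only on $\mathcal B$ and $\mathcal B'$,
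\begin{align}
\delta_v(p)&\le C\delta_s(p)\quad(v\le s),& \delta_n(p)&\ge e^{(A-\varepsilon)(n-s)}\delta_s(p),\nonumber\\
\delta_v(q)&\le C\delta_s(q)\quad(v\ge s),& \delta_0(q)&\ge e^{(A'-\varepsilon)s}\delta_s(q).\label{eq:profile}
\end{align}
All increments are at most $1$, so the two conditional error probabilities satisfy
\[
\sum_{v<s}\delta_v(p)\le CSe^{-(A-\varepsilon)(n-s)},\qquad \sum_{v\ge s}\delta_v(q)\le CSe^{-(A'-\varepsilon)s}.
\]
Take $s=\frac{A}{A+A'}S+O(1)$ and $n=S-O(1)$ with $n+2\le S$. Letting $S\to\infty$ and then $\varepsilon\to0$ gives $\underline{\E}\ge\E$.

\section{Converse}
We first show that no machine can outperform a counter in a suitable one-sided sense. We then divide the states of an arbitrary machine between the two hypotheses, first for ergodic chains and then for non-ergodic ones.

\subsection{Comparison with counters}
In this subsection $p$ and $q$ may be in either order. A \emph{test} is a deterministic machine with two absorbing states $\bot,\top$ and $n$ other states, each of which can reach an absorbing state. Let $h(v)$ and $g(v)$ be the probabilities of absorption at $\top$ from $v$, under $p$ and $q$ respectively. Note that $h$ and $g$ vanish at the same states, and so do $1-h$ and $1-g$.

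A \emph{relaxed counter} of length $m\ge0$ is given by symbols $b_v$ and weights $0\le\omega_{v,0}\le\cdots\le\omega_{v,v-1}\le1$, for $1\le v\le m$. Its gain is $Z_m$, where
\begin{align}
Z_0=1,\qquad Z_v=\rho_{b_v}\sum_{i<v}\omega_{v,i}Z_i .
\end{align}
If all weights are $0$ or $1$ and $Z_m\ne0$, then deleting the indices with $Z_v=0$ leaves a counter of length at most $m$ with the same gain. (The empty counter has gain $1$.) Define
\[
N^+_{p,q}(t)=\sup_\cc\,\bigl(L_\cc(p)-tL_\cc(q)\bigr)\le N_{p,q}(t).
\]
The two counters of length one show that $N^+_{p,q}(t)\ge0$.

\begin{lemma}\label{lem:relax}
For $0\le t\le1$, every relaxed counter of length $m$ satisfies $Z_m(p)\le e^{mN^+_{p,q}(t)}Z_m(q)^t$.
\end{lemma}
\begin{proof}
The gain is an affine function of each row $(\omega_{v,i})_i$. Hence $Z_m(p)-e^{mN^+_{p,q}(t)}Z_m(q)^t$ is convex in each row. It is therefore maximized when every row is an extreme point, that is, when all weights are $0$ or $1$. In that case it is nonpositive by the definition of $N^+_{p,q}$.
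\end{proof}

The next lemma is the step that uses determinism. A state has only two successors, so the function $h$ dictates the length of one jump once the other is known.

\begin{lemma}\label{lem:dom}
For every test there is a relaxed counter of length $m\le n$, with all $Z_v>0$, that has the following property. Let $\Delta_v$ and $\Gamma_v$, $0\le v\le m$, be the sequences $Z_v(p)$ and $Z_v(q)$, each normalized to sum to $1$. Let $\varphi:[0,1]\to[0,1]$ be the function whose graph starts at the origin and consists of the consecutive segments $(\Delta_v,\Gamma_v)$. Then $\Delta_0$ is the least positive value of $h$, and $g(v)\le\varphi(h(v))$ for every state $v$.
\end{lemma}
\begin{proof}
Let $0=h_0<h_1<\cdots<h_{J}=1$ be the distinct values of $h$, so that $J\le n+1$. To a relaxed counter with all $Z_v>0$, associate the function $\psi$ whose graph starts at the origin and consists of the segments $(h_1Z_v(p),Z_v(q))$, $v\ge0$. Call the counter \emph{$j$-admissible} if every segment ends at one of the abscissae $h_1,\ldots,h_j$, and the last one ends at $h_j$. Its length is then at most $j-1$. We can modify a $j$-admissible counter in two ways.

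\emph{Truncation.} For $1\le l\le j$ there is an $l$-admissible counter whose graph ends at $(h_l,\psi(h_l))$. To obtain it, discard the segments beyond $h_l$. If $h_l$ is interior to segment $v$, then $v\ge1$, and we shorten that segment by multiplying row $v$ by a constant.

\emph{Extension.} Suppose that a state with value $h_j$ moves, on the symbol $b$, to a state with value $h_k>h_j$. Its other successor has a value $h_l<h_j$, and $h_k-h_j=\rho_b(p)(h_j-h_l)$. Append a row with symbol $b$, whose $i$th weight is the fraction of segment $i$ lying to the right of $h_l$. These weights are nondecreasing in $i$. The result is $k$-admissible, and its graph ends at height
\begin{align}
\psi(h_j)+\rho_b(q)\bigl(\psi(h_j)-\psi(h_l)\bigr).\label{eq:ext}
\end{align}

The empty counter is $1$-admissible. For $0<j<J$, some state with value $h_j$ has successors with different values, since otherwise these states could not reach an absorbing state. Extending and then truncating, we see by induction that $j$-admissible counters exist for all $1\le j\le J$. Let $\Phi_j$ be the minimum of $\psi(h_j)$ over them, and let $\Phi_0=0$. The minimum is attained, because for fixed symbols and abscissae the weights range over a compact set.

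Consider a state as in the extension step, and extend a minimizer $\psi$ for $\Phi_j$. Truncation gives $\psi(h_l)\ge\Phi_l$. Thus~\eqref{eq:ext} yields $\Phi_k\le\Phi_j+\rho_b(q)(\Phi_j-\Phi_l)$, that is,
\[
P_q(b)\Phi_k+P_q(1-b)\Phi_l\le\Phi_j .
\]
At all other states, both successors have the same value of $h$ as the state itself. Hence the function that equals $\Phi_j/\Phi_J$ on $\{h=h_j\}$ is superharmonic under $q$. It agrees with $g$ at $\bot$ and $\top$, so it dominates $g$. Finally, take a minimizer $\psi$ for $\Phi_J$. By truncation $\Phi_j\le\psi(h_j)$ for all $j$, so $\varphi=\psi/\Phi_J$ is as required.
\end{proof}

\begin{lemma}\label{lem:key}
Let $u,w$ be states of a test with $h(u)>0$ and $h(w)<1$. For every $t\ge0$,
\begin{align}
\left|\log\frac{1-h(w)}{h(u)}-t\log\frac{1-g(w)}{g(u)}\right|\le nN_{p,q}(t)+\max\{1,t\}\log\frac{(n+1)^2}{\eta}.\label{eq:key}
\end{align}
Moreover, $N_{p,q}(t)=N^+_{p,q}(t)$ for $0\le t\le1$.
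\end{lemma}
\begin{proof}
Let $t\le1$. We first prove that
\begin{align}
\frac{1-h(w)}{h(u)}\le\frac{(n+1)^2}\eta\,e^{nN^+_{p,q}(t)}\left(\frac{1-g(w)}{g(u)}\right)^t.\label{eq:key1}
\end{align}
Apply Lemma~\ref{lem:dom}. Among the segments that start strictly to the left of $h(u)$, let $i$ be one with the largest $\Gamma_i$. Then
\begin{align}
g(u)\le(n+1)\Gamma_i,\qquad \Sigma\triangleq\Delta_0+\cdots+\Delta_i\le h(u)/\eta .\label{eq:i}
\end{align}
For $i=0$, the second bound follows from $\Delta_0\le h(u)$. For $i\ge1$, it follows from $\Sigma\le(1+\rho_{b_i}(p))\sum_{a<i}\Delta_a$. Next, let $\zeta_a$ be the fraction of segment $a$ lying to the right of $h(w)$, and let $j$ maximize $\zeta_j\Delta_j$. Then
\begin{align}
1-h(w)\le(n+1)\zeta_j\Delta_j,\qquad 1-g(w)\ge\sum_a\zeta_a\Gamma_a.\label{eq:j}
\end{align}

Suppose that $j<i$. Then $\zeta_i=1$, so $(1-g(w))/g(u)\ge1/(n+1)$. Also $\Delta_j\le\Sigma$, so $(1-h(w))/h(u)\le(n+1)/\eta$. These two bounds give~\eqref{eq:key1}.

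Suppose that $j\ge i$. Define $W_i=1$ and $W_v=\rho_{b_v}\sum_{i\le a<v}\omega_{v,a}W_a$ for $v>i$. Then $W_j$ is the gain of a relaxed counter of length $j-i$. Since $\omega_{v,a}\le\omega_{v,i}$ for $a\le i$, induction on $v\ge i$ gives
\[
\Delta_v\le\Sigma\, W_v(p),\qquad \Gamma_v\ge\Gamma_iW_v(q).
\]
Combining this with~\eqref{eq:i}, \eqref{eq:j}, Lemma~\ref{lem:relax} and $\zeta_j\le\zeta_j^t$, we get
\[
\frac{1-h(w)}{h(u)}\le\frac{n+1}\eta\,\zeta_jW_j(p)\le\frac{n+1}{\eta}\,e^{nN^+_{p,q}(t)}\bigl(\zeta_jW_j(q)\bigr)^t,
\qquad \zeta_jW_j(q)\le(n+1)\frac{1-g(w)}{g(u)}.
\]
This proves~\eqref{eq:key1}.

Exchanging $\top$ with $\bot$ and $u$ with $w$ inverts both ratios in~\eqref{eq:key1}. Hence~\eqref{eq:key} holds for $t\le1$, even with $N^+_{p,q}$ in place of $N_{p,q}$. Apply this version to a chain of $k$ copies of a counter $\cc$, with $u=1$ and $w=n$. The left side equals $n|L_\cc(p)-tL_\cc(q)|$, and letting $k\to\infty$ gives $N_{p,q}(t)=N^+_{p,q}(t)$. For $t>1$, apply~\eqref{eq:key} to $(q,p,1/t)$ and use $N_{p,q}(t)=tN_{q,p}(1/t)$.
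\end{proof}

For the rest of this section, write $A=A(p,q)$ and $A'=A(q,p)$, and fix $t,t'\ge0$ with $N_{p,q}(t)=A$ and $N_{q,p}(t')=A'$. If $t,t'>0$, then $A\le N_{p,q}(1/t')=A'/t'$, and similarly $A'\le A/t$. Therefore, in all cases,
\begin{align}
tt'\le1.\label{eq:tt}
\end{align}
We write $a\gtrsim b$, or $b\lesssim a$, if $a\ge(S+1)^{-C}b$ for a constant $C$ depending only on $p$ and $q$. In each of the next two cases we will find disjoint sets of states $U,U'$ such that the relevant error $\epsilon$ satisfies $\epsilon\gtrsim e^{-A|U|}$ and $\epsilon\gtrsim e^{-A'|U'|}$. Since $1/\E=1/A+1/A'$, these two bounds imply
\begin{align}
\epsilon\gtrsim e^{-\E\,(|U|+|U'|)}.\label{eq:split}
\end{align}

\subsection{Ergodic Markov chains}
Let the machine be irreducible, and possibly periodic. For a proper subset $U$ of its states and $e,a\in U$, let $G_\theta(e,a)$ be the expected number of visits to $a$ before leaving $U$, starting from $e$.

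\begin{lemma}\label{lem:green}
$G_p(e,a)\lesssim e^{A|U|}G_q(e,a)^t$.
\end{lemma}
\begin{proof}
We may assume that $G_p(e,a)>0$. Form a test by turning $a$ into $\bot$ and merging the complement of $U$ into $\top$. Then
\[
G_p(e,a)=\frac{1-h(e)}{\sum_bP_p(b)\,h(f(a,b))},
\]
and similarly under $q$ with $g$ in place of $h$. Let $u$ be a successor of $a$ with the largest $g(u)$, which is positive by irreducibility. Then $G_p(e,a)\le(1-h(e))/(\eta h(u))$ and $G_q(e,a)\ge(1-g(e))/g(u)$. Now apply Lemma~\ref{lem:key}.
\end{proof}

\subsection*{Proof of the converse for ergodic Markov chains:}
Let $\mu^p,\mu^q$ be the stationary distributions, and let $\epsilon=\sum_v\min\{\mu_v^p,\mu_v^q\}$. Any choice of decisions has $\Pe\ge\epsilon/2$, so we may assume that $\epsilon<1/S$. Put $\alpha_v=\mu_v^p/\epsilon$ and $\beta_v=\mu_v^q/\epsilon$, so that $\min\{\alpha_v,\beta_v\}\le1$. Define
\[
U=\{v:\alpha_v>\beta_v^{t}\},\qquad U'=\{v:\beta_v>\alpha_v^{t'}\}.
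\]
These sets are disjoint. Indeed, if $v$ were in both and $\alpha_v\le1$, then~\eqref{eq:tt} would give $\alpha_v>\beta_v^t\ge\alpha_v^{tt'}\ge\alpha_v$. The case $\beta_v\le1$ is symmetric.

Let $a$ maximize $\mu_a^p$. Then $\alpha_a>1\ge\beta_a$, so $a\in U$. Similarly $U'$ is nonempty, so $U$ is a proper subset. Decomposing at the last entrance to $U$,
\[
\mu_a^\theta=\sum_{w\notin U}\ \sum_{b:\,f(w,b)\in U}\mu_w^\theta P_\theta(b)\,G_\theta(f(w,b),a).
\]
Since $\mu^p_a\ge1/S$, some $w\notin U$ has a successor $e\in U$ with $\mu_w^pG_p(e,a)\ge1/S^2$. The same term under $q$ gives $\eta\mu_w^qG_q(e,a)\le\mu_a^q\le\epsilon$, that is, $G_q(e,a)\le1/(\eta\beta_w)$. By Lemma~\ref{lem:green}, and because $w\notin U$,
\[
1\lesssim\epsilon\,\alpha_wG_p(e,a)\lesssim\epsilon\, e^{A|U|}\alpha_w\beta_w^{-t}\le\epsilon\, e^{A|U|}.
\]
Exchanging $p$ and $q$ gives $\epsilon\gtrsim e^{-A'|U'|}$. By~\eqref{eq:split}, $\Pe\gtrsim e^{-\E S}$.

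\subsection{Non-ergodic Markov chains}
\subsection*{Proof of the converse for two absorbing states:}
Consider a test with $n\le S$ transient states and initial state $s$, where $\top$ decides $\mathcal H_1$ and $\bot$ decides $\mathcal H_0$. We show that
\begin{align}
\epsilon\triangleq\max\{h(s),1-g(s)\}\gtrsim e^{-\E n}.\label{eq:abs}
\end{align}
We may assume that $\epsilon\le1/2$, so $s$ is transient. For a transient state $v$, let $\nu_v^\theta$ be the expected number of visits to $v$, and put $\alpha_v=4n\nu_v^p$ and $\beta_v=4n\nu_v^q$. Define
\[
U=\{v:\beta_v\ge1,\ \alpha_v<\beta_v^t\},\qquad U'=\{v:\alpha_v\ge1,\ \beta_v<\alpha_v^{t'}\}.
\]
A state in both sets would satisfy $\alpha_v<\beta_v^t\le\alpha_v^{tt'}\le\alpha_v$, so the sets are disjoint.

Let $H_\theta(e)$ be the probability of reaching $\top$ from $e$ while visiting only states of $U\cup\{\top\}$. This is the absorption probability of the test in which all other states are merged into $\bot$. Lemma~\ref{lem:key}, with $u=e$ and $w=\bot$, shows that whenever $H_q(e)>0$,
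\begin{align}
H_p(e)\gtrsim e^{-A|U|}H_q(e)^t.\label{eq:H}
\end{align}
Decomposing at the last visit to a transient state outside $U$, the probability of absorption at $\top$ from $s$ equals
\begin{align}
H_\theta(s)+\sum_{w\notin U\text{ transient}}\nu_w^\theta\sum_bP_\theta(b)H_\theta(f(w,b)).\label{eq:last}
\end{align}
This is at most $\epsilon$ under $p$. Under $q$ it is at least $1/2$, and the terms with $\beta_w<1$ contribute at most $1/4$.

If $H_q(s)\ge1/8$, then $\epsilon\ge H_p(s)\gtrsim e^{-A|U|}$ by~\eqref{eq:H}. Otherwise, some $w\notin U$ with $\beta_w\ge1$ has a successor $e$ with $\nu^q_wH_q(e)\ge1/(8n)$, that is, $\beta_wH_q(e)\ge1/2$. Since $w\notin U$, we have $\alpha_w\ge\beta_w^t$. By~\eqref{eq:last} and~\eqref{eq:H},
\[
\epsilon\ge\eta\nu_w^pH_p(e)\gtrsim e^{-A|U|}\bigl(\beta_wH_q(e)\bigr)^t\gtrsim e^{-A|U|}.
\]
Exchanging $p$ with $q$ and $\top$ with $\bot$ gives $\epsilon\gtrsim e^{-A'|U'|}$. Now~\eqref{eq:abs} follows from~\eqref{eq:split}.

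\subsection*{Proof of the converse for the general reducible case:}
We combine the two cases as in~\cite{bos}. Let the machine have $n$ transient states and recurrent classes $\mathcal R_1,\mathcal R_2,\ldots$, which are the same under both hypotheses. Let $e_j^0$ and $e_j^1$ be the stationary probabilities of a wrong decision in $\mathcal R_j$ under $\mathcal H_0$ and $\mathcal H_1$. Since $|\mathcal R_j|\le S-n$, the ergodic case gives $\max\{e_j^0,e_j^1\}\gtrsim e^{-\E(S-n)}$. Merge the classes with $e_j^0\ge e_j^1$ into $\top$, and the other classes into $\bot$. By~\eqref{eq:abs},
\[
2\Pe\ge\bigl(h(s)+1-g(s)\bigr)\min_j\max\{e_j^0,e_j^1\}\gtrsim e^{-\E n}e^{-\E(S-n)}=e^{-\E S}.
\]
This completes the proof of Theorem~\ref{thm:main}.

\section{Evaluating the Exponent}
\subsection{Proof of Proposition~\ref{prop:comp}}
The first inequality in~\eqref{eq:comp} is immediate. For the second, take a counter of length $m>n$, and classify its paths by their largest element $a\le n$. This gives $Z_m=\sum_{a=0}^nZ_aW_a$, where $W_a$ is the gain of the relaxed counter obtained by keeping only the indices $a,n+1,\ldots,m$. Its weights are $0$ or $1$, so a nonzero $W_a$ is the gain of a counter of length at most $m-n$.

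Using the largest term under $p$ for an upper bound on $\log Z_m(p)-t\log Z_m(q)$, and the largest term under $q$ for a lower bound, we obtain
\[
B_m(t)\le B_n(t)+B_{m-n}(t)+\max\{1,t\}\log(n+1).
\]
Iterating this and applying it to many copies of a given counter proves~\eqref{eq:comp}. Finally, $B_n(0)\le n\log(1/\eta)$, while the counter that waits for a run of zeros gives
\[
B_n(t)\ge t\log\bigl(q(1-q)^{-n}\bigr)-n\log(1/\eta).
\]
Hence the minimizers of $B_n$ stay bounded as $n\to\infty$, and the last claim follows.

\subsection{Proof of Theorem~\ref{thm:closed}}\label{sec:closed}
Exchanging the two symbols maps counters to counters, so we may assume that $q\le1/2$ and $b=1$. Put $z=\rho_1(\theta)=(1-\theta)/\theta$ and $F_v(z)=z^vZ_v(\theta)$. Then~\eqref{eq:Z} becomes
\begin{align}
F_0=1,\qquad F_v=z^{2b_v}\sum_{i=1}^{k_v}z^{i-1}F_{v-i}.\label{eq:F}
\end{align}

\begin{lemma}\label{lem:mono}
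For every counter of length $n$, the function $\log F_n(z)/\Lambda(z)$ is nondecreasing on $(0,2]$.
\end{lemma}
\begin{proof}
Fix $z\in(0,2]$ and let $\sigma=e^{-\Lambda(z)}\in[1/2,1)$. Then $z=(1-\sigma)/\sigma^2$ and $z\Lambda'(z)=(1-\sigma)/(2-\sigma)$. For a nonzero polynomial $R$ with nonnegative coefficients, let
\[
\Psi(R)=\frac{\Lambda(z)}{\Lambda'(z)}\cdot\frac{R'(z)}{R(z)}-\log R(z).
\]
We must show that $\Psi(F_n)\ge0$. Let $H$ denote the binary entropy function. Direct calculation gives
\begin{align*}
\Psi(RQ)&=\Psi(R)+\Psi(Q),\qquad \Psi(z)=\kappa\triangleq\frac{H(\sigma)}{1-\sigma},\\
\Psi(R+Q)&=\xi\Psi(R)+(1-\xi)\Psi(Q)-H(\xi),\qquad\text{where }\xi=\frac{R(z)}{R(z)+Q(z)}.
\end{align*}
The convex function $\xi\mapsto\kappa(1-\xi)-H(\xi)$ vanishes at $\sigma$, where its slope is $-\lambda$ with $\lambda=\Lambda(z)/(1-\sigma)>0$. Therefore
\begin{align}
\kappa(1-\xi)-H(\xi)\ge\lambda(\sigma-\xi)\qquad(0\le\xi\le1),\label{eq:tan}
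\end{align}
and in particular $\kappa\ge\lambda\sigma$. We prove by induction on $n\ge1$, for all counters at once, the stronger bound
\begin{align}
\Psi(F_n)\ge\lambda\max\left\{0,\ \sigma-\frac{F_{n-1}}{F_n}\right\}.\label{eq:ind}
\end{align}
Note that $\Psi(F_0)=0$. There are three cases.

If $b_n=0$ and $k_n=1$, then $F_n=F_{n-1}$, and~\eqref{eq:ind} follows from $\Psi(F_{n-1})\ge0$.

If $b_n=0$ and $k_n\ge2$, then $F_n=F_{n-1}+zQ$. Here $Q$ is the polynomial of the counter of length $n-1$ obtained by deleting the $n$th pair and replacing the $(n-1)$th pair by $(0,k_n-1)$. Thus $\Psi(Q)\ge0$ and $Q\ge F_{n-2}$. With $\xi=F_{n-1}/F_n$, inequality~\eqref{eq:tan} gives
\[
\Psi(F_n)\ge\xi\Psi(F_{n-1})+\lambda(\sigma-\xi).
\]
This proves~\eqref{eq:ind} if $\xi\le\sigma$. If $\xi>\sigma$, use $\xi F_{n-2}/F_{n-1}\le Q/F_n=(1-\xi)/z$ and the induction hypothesis to get
\[
\xi\Psi(F_{n-1})\ge\lambda\left(\xi\sigma-\frac{1-\xi}z\right)=\lambda(\xi-\sigma)\left(\sigma+\frac1z\right)\ge\lambda(\xi-\sigma).
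\]
The last step uses $\sigma\ge1/2$ and $z\le2$. Hence $\Psi(F_n)\ge0$, as required.

If $b_n=1$, then $F_n$ is $z^2$ times a polynomial covered by the previous two cases. Hence $\Psi(F_n)\ge2\kappa\ge\lambda\sigma$.
\end{proof}

Let $z_1<z_2\le2$ be the numbers $z_p,z_q$ in increasing order, let $\theta_1,\theta_2$ be the corresponding biases, and let $\tau=\Lambda(z_1)/\Lambda(z_2)<1$. Since $\log F_n=n(L_\cc+\log z)$, Lemma~\ref{lem:mono} gives $N^+_{\theta_1,\theta_2}(\tau)\le\tau\log z_2-\log z_1$. By Lemma~\ref{lem:key}, the same bound holds for $N_{\theta_1,\theta_2}(\tau)$. After rescaling, this says that $N_{p,q}(\Lambda(z_p)/\Lambda(z_q))$ is at most the right side of~\eqref{eq:closed}. So the same is true of $A(p,q)$.

For the reverse inequality, take $b_v=0$ throughout. The windows $k_v=1$ give $Z_v=z^{-v}$. The windows $k_v=\min\{v,2\}$ give $F_v=F_{v-1}+zF_{v-2}$, and hence $Z_v=\Theta(z^{-v}e^{v\Lambda(z)})$. Since $1\le z_q\le2$, the number $\vartheta=\log z_q/\Lambda(z_q)$ lies in $[0,1]$. Giving the second counter a fraction $\vartheta$ of the states yields
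\[
\pm\bigl(\vartheta\Lambda(z_p)-\log z_p,\ 0\bigr)\in\K .
\]
Together with~\eqref{eq:dual}, this proves~\eqref{eq:closed}.

To obtain the $O(\log S)$ term, build the right half of the machine of Section~\ref{sec:ach} from just these two counters, with lengths rounded to integers. Reflect both if the negative sign is needed, and place first the one whose gain under $q$ does not grow exponentially. Build the left half in the same way, with $p$ and $q$ exchanged, and reflect it. Then~\eqref{eq:profile} holds with $\varepsilon=0$ up to constant factors, so $\Pstar(S)=O(Se^{-\E S})$. Theorem~\ref{thm:main} supplies the matching lower bound. \hfill$\square$

\medskip
\emph{Example.} Theorem~\ref{thm:closed} suggests that one should always share the states between the two consecutive constant windows whose drifts under $q$ have opposite signs. This fails for $(p,q)=(1/2,2/7)$. With $b_v=0$, the constant windows $2$ and $3$ give, to five decimals, the points $(0.48121,-0.14696)$ and $(0.60938,0.09259)$ of $\K$. The segment between them meets $Y=0$ at $X<0.5599$. Alternating the windows $2$ and $3$ multiplies the gain by $\rho_0(2+\rho_0)$ every two steps, which gives the point $\frac12(\log3,\log0.96)$. Mixing this point with that of window $3$ shows that $A(1/2,2/7)>0.5601$.

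\subsection{Proof of Corollary~\ref{cor:strict}}
The lower bounds follow from~\eqref{eq:hex} and $\eta_\theta>\theta(1-\theta)$.

To prove $\E<d(p,q)$, we show that $A(p,q)<\log(1/\eta_p)$. The same argument gives $A(q,p)<\log(1/\eta_q)$. Fix $J$ with $\eta(1+\eta)^{J-1}\ge2$. By repeating a counter, we may assume that its length $n$ is a multiple of $J$. Divide $1,\ldots,n$ into blocks of $J$ consecutive indices. Call a block \emph{short} if it contains both $v$ and $v-k_v$ for some $v$, and let $m$ be the number of short blocks.

Keep in~\eqref{eq:paths} only the paths that contain the last index of every block. In a block that is not short, any subset of the other indices may be used. Hence
\[
Z_\cc(q)\ge2^{n/J-m}\eta^{Jm}.
\]
Next, select each index $v\ge1$ independently with probability $P_p(1-b_v)$. By~\eqref{eq:paths}, $Z_\cc(p)$ is at most $\eta_p^{-n}$ times the probability that the selected indices, together with $0$, form a path. This fails if, in some short block, the index $v$ is selected and $v-k_v,\ldots,v-1$ are not. Hence
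\[
Z_\cc(p)\le\eta_p^{-n}(1-\eta^J)^m .
\]
For $t=\eta^J/(2J\log(1/\eta))\le1$, the two bounds give
\[
A(p,q)\le N_{p,q}(t)=N^+_{p,q}(t)\le\log\frac1{\eta_p}-\frac1J\min\left\{\frac{\eta^J}2,\ t\log2\right\}.
\]

It remains to prove $\E<\frac12\log\gamma$. Comparing~\eqref{eq:paths} term by term gives $N_{p,q}(1)\le\log\gamma$, so both $A(p,q)$ and $A(q,p)$ are at most $\log\gamma$. It suffices to show that one of them is smaller. For $0<t<1$, let $a_t=|\log\rho_0(p)-t\log\rho_0(q)|$. Applying H\"older's inequality to~\eqref{eq:paths}, and enlarging the sum that accompanies $Z_\cc(q)^t$ to all subsets of indices, we get
\[
N_{p,q}(t)=N^+_{p,q}(t)\le(1-t)\log\bigl(1+e^{a_t/(1-t)}\bigr)=a_t+o(1-t)\qquad(t\uparrow1).
\]
If $q<1/2$, then $a_t=\log\gamma-(1-t)|\log\rho_0(q)|$ for $t$ near $1$, and so $A(p,q)<\log\gamma$. Otherwise $p>1/2$, and the same argument with $p$ and $q$ exchanged gives $A(q,p)<\log\gamma$. \hfill$\square$

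\end{document}
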